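\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}

\title[Algebraic series with non-vanishing Hankel determinants]
{Algebraic power series of prescribed degree with non-vanishing
Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mills and Robbins found, in every odd characteristic $p$, non-quadratic
algebraic power series over a finite field whose partial quotients are all
linear. Their construction does not allow one to choose the algebraic degree.
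We prove that such a series exists, over a suitable finite field of
characteristic $p$, in every degree $d$ prime to $p$ that is even or has a
prime factor greater than $p$. This includes every prime degree greater than
$p$ and, in characteristic three, every degree $d\geq2$ prime to three.
The series are obtained from torsion points of elliptic curves, and none of
their Hankel determinants vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a finite field of characteristic $p$. An irrational power series
\begin{equation}\label{eq:series}
\alpha=c_0+c_1x^{-1}+c_2x^{-2}+\cdots\in\FF[[1/x]]
\end{equation}
has a unique {\it continued fraction} expansion
\begin{equation*}
\alpha=c_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}},
\end{equation*}
whose {\it partial quotients} $a_j$ are non-constant polynomials. It is
{\it badly approximable} when the degrees of the $a_j$ are bounded. Its
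{\it Hankel determinants} are
\begin{equation*}
H_n(\alpha)=\det(c_{i+j+1})_{0\leq i,j\leq n-1}\qquad(n\geq1).
\end{equation*}

Khinchin \cite{Khinchin} raised the question of whether a real algebraic
number of degree $d\geq3$ can have bounded partial quotients. The same
question can be asked for power series, for each characteristic $p$ and each
degree~$d$. Roth's theorem fails in this setting \cite{Mahler}, so it is not
even clear that some series of degree $d$ has approximation exponent~$2$.

In characteristic two, Baum and Sweet \cite{BS76,BS77} gave a badly
approximable cubic, as well as examples of higher degree. In odd
characteristic the first non-quadratic examples are due to Mills and Robbins
\cite{MR}. Larger families were found by Lasjaunias and Ruch \cite{LR} and by
Lasjaunias and Yao \cite{LY}. These series in odd characteristic are roots of
equations of degree $p^r+1$, and the constructions do not prescribe the degree
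of the minimal polynomial. We know of no published example of odd degree in
odd characteristic. Our main result is the following.

\begin{Theorem}\label{th:main}
Let $p$ be an odd prime and let $d\geq2$ be prime to $p$. Suppose that $d$ is
even, or that $d$ has a prime factor greater than $p$. Then there are a finite
field $\FF$ of characteristic $p$ and a series $\alpha\in\FF[[1/x]]$,
algebraic of degree exactly $d$ over $\FF(x)$, such that all the partial
quotients of $\alpha$ have degree one and $H_n(\alpha)\neq0$ for every
$n\geq1$.
\end{Theorem}

For the first odd primes, the degrees $d\geq2$ prime to $p$ that are {\it not}
covered are listed below.
\begin{equation*}
\begin{array}{|c|c|c|c|c|}
\hline
p & 3 & 5 & 7 & 11\\
\hline
d & \text{none} & 3^a & 3^a5^b & 3^a5^b7^c\\
\hline
\end{array}
\end{equation*}

The series are explicit. Let $k$ be an algebraic closure of $\FF_p$, and let
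\begin{equation*}
E:\quad y^2=x^3+A_2x^2+A_4x+A_6
\end{equation*}
be an elliptic curve over $\FF_q\subset k$, with origin $\infty$ and local
parameter $\pi=x/y$. We write $[P]$ for the divisor of a point $P$. Let
$M=(x_M,y_M)\in E(k)$ be such that $R=2M$ has order $d\geq2$ prime to $p$, and
put $\FF=\FF_q(x_M,y_M)$. There is a unique $g\in\FF(E)$ with
\begin{equation*}
\dv g=d\,[M]-d\,[-M],\qquad g(\infty)=1.
\end{equation*}
Let $g^{1/d}$ be its $d$-th root in $1+\pi\FF[[\pi]]$, and define
\begin{equation}\label{eq:alpha}
z=-g^{1/d},\qquad
\alpha_M=\frac{1}{x-x_M}\Bigl(y_M+y\,\frac{z+1}{z-1}\Bigr).
\end{equation}

\begin{Theorem}\label{th:explicit}
The series $\alpha_M$ belongs to $\FF[[1/x]]$ and has degree $d$ over
$\FF(x)$. Suppose that one of the following conditions holds:

{\rm (I)} the degree $[\FF_q(R):\FF_q]$ is divisible by a prime $\ell>p$;

{\rm (II)} $R\in E(\FF_q)$ and $R\notin 2E(\FF_q)$.

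\noindent Then, for all polynomials $P$ and $Q\neq0$ in $\FF[x]$,
\begin{equation}\label{eq:bad}
\deg(Q\alpha_M-P)\geq-\deg Q-1.
\end{equation}
Consequently all the partial quotients of $\alpha_M$ are linear, and all its
Hankel determinants are nonzero.
\end{Theorem}

Theorems \ref{th:main} and \ref{th:explicit} are proved in Section
\ref{sec:proofs}. Inequality \eqref{eq:bad} follows from the semistability of
an infinite chain of vector bundles of rank two on $E$. The Frobenius map
replaces each step of such a chain by $p$ steps, and so generates the whole
chain from its first step. This refinement is described in Section
\ref{sec:frob}. In Section \ref{sec:adm} we show that conditions (I) and (II),
suitably formulated, pass from a step to the steps of its refinement.

\smallskip

{\it Remark 1}. Theorem \ref{th:main} does not settle Khinchin's question for
all pairs $(p,d)$. It says nothing when $p$ divides $d$, or when $d$ is odd and
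all its prime factors are smaller than $p$; the cubic case is among these.
For fixed $p$, only $O((\log X)^p)$ degrees $d\leq X$ prime to $p$ are left
out. The field $\FF$ depends on $d$.

\smallskip

{\it Remark 2}. Inequality \eqref{eq:bad} is best possible, since the
convergents of any irrational series satisfy the reverse inequality. In
particular $\alpha_M$ has approximation exponent~$2$.

\smallskip

{\it Remark 3}. Several tools below are classical. Derivations were applied
to Diophantine approximation in characteristic $p$ by Osgood \cite{Osgood} and
Voloch \cite{Voloch}. Frobenius pull-backs of bundles on elliptic curves were
studied by Oda \cite{Oda}. Lemma \ref{lem:second} is the usual argument with
the second fundamental form; its extremal case corresponds to the dormant
indigenous bundles of Mochizuki \cite{Mochizuki}. The operator
$\nabla^p-h\nabla$ in Lemma \ref{lem:rational} is the $p$-curvature
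\cite{Katz}. We use it to obtain an equation of degree $p$, which cannot have
$\ell$ conjugate roots. This is what gives access to odd degrees.

\section{Definitions and properties of continued fractions and
lattices}\label{sec:def}

We begin with the standard link between approximation and Hankel
determinants.

\begin{Lemma}\label{lem:hankel}
Suppose that the series \eqref{eq:series} satisfies
$\deg(Q\alpha-P)\geq-\deg Q-1$ for all polynomials $P$ and $Q\neq0$. Then all
its partial quotients are linear, and $H_n(\alpha)\neq0$ for all $n\geq 1$.
\end{Lemma}

\begin{proof}
The convergents satisfy
$\deg(Q_j\alpha-P_j)=-\deg Q_j-\deg a_{j+1}$, so $\deg a_{j+1}=1$.
If $H_n(\alpha)=0$, a vector in the kernel of the Hankel matrix gives a
polynomial $Q\neq0$ of degree less than $n$ such that the coefficients of
$x^{-1},\ldots,x^{-n}$ in $Q\alpha$ vanish. For the polynomial part $P$ of
$Q\alpha$ we get $\deg(Q\alpha-P)\leq-n-1\leq-\deg Q-2$, a contradiction.
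\end{proof}

In this situation the Hankel continued fraction \cite{Han} of
$\sum_{n\geq0}c_{n+1}t^n$ is a Jacobi continued fraction.

\medskip

From now on $p$ is odd, $E$ is regarded as a curve over $k$, and $K=k(E)$.
We write $\LL(D)$ for the Riemann--Roch space of a divisor $D$. The derivation
\begin{equation*}
\partial=-2y\,\frac{d}{dx}
\end{equation*}
is a vector field on $E$ without zeros or poles. Its kernel is $K^p$, and
$\partial^p=h\partial$ for some $h\in\FF_q$. Both $\pi^2x$ and $\partial\pi$
take the value $1$ at $\infty$. We let $\partial$ act on $K^2$
coordinatewise.

A {\it lattice} is a vector bundle $V$ of rank two on $E$ with generic fibre
$K^2$. It is determined by its stalks $V_P\subset K^2$. Every line of $K^2$
cuts out a line subbundle of $V$. The lattice is {\it semistable} if all its
line subbundles, and hence all its subsheaves of rank one, have degree at most
$\frac12\deg V$.

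For a line bundle $L\simeq\OO(D)$, let $\sigma(L)\in E(k)$ be the sum of the
points of $D$ under the group law. For a lattice, put
$\sigma(V)=\sigma(\det V)$. Recall that $H^1(E,L)=0$ if $\deg L>0$, and also
if $\deg L=0$ and $L$ is nontrivial.

\begin{Lemma}\label{lem:sub}
A lattice $V$ of even degree has a line subbundle of degree at least
$\frac12\deg V$.
\end{Lemma}

\begin{proof}
After twisting we may assume that $\deg V=2$. By Riemann--Roch, $V$ has two
linearly independent sections. Their exterior product is a section of a line
bundle of degree $2$, so it vanishes at some point. A nonzero linear
combination of the two sections vanishes there, and spans a line subbundle of
degree at least $1$.
\end{proof}

\begin{Definition}
A {\it step} is a pair of lattices $V\supset V'$ such that $V/V'$ has length
one and is supported at $\infty$. It is {\it semistable} if both $V$ and $V'$
are.
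\end{Definition}

\section{The Frobenius refinement of a step}\label{sec:frob}

For $v=(f_1,f_2)\in K^2$ put $v^{(p)}=(f_1^p,f_2^p)$. The Frobenius pull-back
$V^F$ of a lattice $V$ is the lattice whose stalk at $P$ is spanned by the
$v^{(p)}$ with $v\in V_P$. It has degree $p\deg V$, and all its stalks are
stable under $\partial$.

Let $V\supset V'$ be a step. Choose a basis $u_1,u_2$ of $V_\infty$ such that
$u_1,\pi u_2$ is a basis of $V'_\infty$. The quotient $V^F/V'^F$ is
isomorphic to $k[\pi]/(\pi^p)$. Hence the intermediate lattices form a chain
\begin{equation}\label{eq:chain}
V^F=W_0\supset W_1\supset\cdots\supset W_p=V'^F,
\qquad
W_{j,\infty}=\langle u_1^{(p)},\,\pi^ju_2^{(p)}\rangle,
\end{equation}
which we call the {\it refinement} of the step.

The operator $\pi\partial$ preserves $W_{j,\infty}$ and acts $k$-linearly on
the fibre $W_{j,\infty}/\pi W_{j,\infty}$. For $0<j<p$ it has two distinct
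eigenvalues there, and its eigenlines are
\begin{equation}\label{eq:eigen}
\begin{aligned}
&W_{j+1,\infty}/\pi W_{j,\infty}&&\text{for the eigenvalue }0,\\
&\pi W_{j-1,\infty}/\pi W_{j,\infty}&&\text{for the eigenvalue }j.
\end{aligned}
\end{equation}
If $L$ is a line subbundle of $W_j$, the rule $s\mapsto\partial s$ modulo the
generic fibre of $L$ defines an $\OO$-linear map
\begin{equation*}
\beta_L:L\longrightarrow(W_j/L)([\infty]).
\end{equation*}

\begin{Lemma}\label{lem:second}
Let $V\supset V'$ be a semistable step with $\deg V=0$, so that
$\deg W_j=-j$. Let $0<j\leq p$, and let $L$ be a line subbundle of $W_j$.

{\rm (1)} If $\deg L\geq-j/2$, then $\beta_L\neq0$.

{\rm (2)} If $\deg L>-j/2$, then $j$ is odd, $j<p$, and
$W_j=L\oplus L'$ with $L'\simeq L(-[\infty])$.

\noindent Moreover, $W_0$ is semistable.
\end{Lemma}

\begin{proof}
A line of $K^2$ that is stable under $\partial$ has slope in
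$K^p\cup\{\infty\}$, so it is spanned by a vector $e^{(p)}$. Let $L_0$ be the
subbundle of $V$ cut out by $Ke$; then $\deg L_0\leq0$. The line $Ke^{(p)}$
cuts out of $W_0$ a subbundle of degree $p\deg L_0$. If $\deg L_0\leq-1$, its
degree in $W_j$ is therefore at most $-p$. If $\deg L_0=0$, then
$L_0\not\subset V'$, because $V'$ is semistable of degree $-1$. A generator of
$L_0$ at $\infty$ then has a unit as its $u_2$-coordinate, and by
\eqref{eq:chain} the degree in $W_j$ is $-j$. We have shown that, for
$0\leq j\leq p$,
\begin{equation*}
\beta_L=0\quad\Longrightarrow\quad\deg L\leq-j.
\end{equation*}
This proves (1).

If $\beta_L\neq0$, then $\deg L\leq\deg(W_j/L)+1$, that is,
$2\deg L\leq1-j$. For $j=0$ and $j=p$ the map $\beta_L$ takes values in
$W_j/L$, and we get $2\deg L\leq-j$. Hence $W_0$ and $W_p$ are semistable.
In the situation of (2) we must have $j<p$ and $2\deg L=1-j$. Then $\beta_L$ is
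an isomorphism, so $W_j/L\simeq L(-[\infty])$. The extension splits because
$H^1(E,\OO([\infty]))=0$.
\end{proof}

\section{Admissible steps}\label{sec:adm}

Fix a prime $\ell>p$, and let $k_0$ be the union of the fields $\FF_{q^n}$
with $\ell\nmid n$. Put $K_0=k_0(E)$ and
$\Gamma=\Gal(k/k_0)=\Gal(K/K_0)$. Since $\Gamma\simeq\ZZ_\ell$, the size of
each of its orbits on $k$ or on $E(k)$ is a power of $\ell$. Therefore
\begin{equation}\label{eq:orbit}
\text{\it an orbit of $\Gamma$ with at most $p$ elements is a fixed point.}
\end{equation}

\begin{Definition}
A semistable step is {\it admissible of type} I if its member of even degree
is a direct sum $L_1\oplus L_2$ of line bundles of equal degree with
\begin{equation*}
\sigma(L_1)-\sigma(L_2)\notin E(k_0).
\end{equation*}
A semistable step $V\supset V'$ is {\it admissible of type} II if $V$ and
$V'$ are stable under the coordinatewise action of $\Gal(k/\FF_q)$ and
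$\sigma(V)\notin2E(\FF_q)$.
\end{Definition}

The next lemma is the main point of the paper.

\begin{Lemma}\label{lem:rational}
In the chain \eqref{eq:chain}, suppose that $W_0=L_1\oplus L_2$ with
$\deg L_1=\deg L_2$. Suppose also that, for some $j$ with $0<j<p$,
\begin{equation*}
W_j=L\oplus L',\qquad \beta_L\neq0,\qquad L'\simeq L(N),
\end{equation*}
where either $N=-[\infty]$, or $N=[X]-[\infty]$ with
$X=(x_X,y_X)\in E(k_0)\setminus\{\infty\}$. Then
$\sigma(L_1)-\sigma(L_2)\in E(k_0)$.
\end{Lemma}

\begin{proof}
(1) {\it A normal form}. Choose a divisor $D$ and a basis $e_1,e_2$ of $K^2$
such that $L=\OO(D)e_1$ and $L'=\OO(D+N)e_2$. Write
\begin{equation*}
\partial e_1=ae_1+be_2,\qquad \partial e_2=ce_1+(a+m)e_2,
\end{equation*}
with $a,b,c,m\in K$ and $b\neq0$. Let $f$ and $w$ be local generators of
$\OO(D)$ and $\OO(N)$ at a point $P$. In the basis $fe_1,\,fwe_2$ of
$W_{j,P}$, the matrix of $\partial$ has the entries
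\begin{equation}\label{eq:entries}
\frac{\partial f}{f}+a,\qquad \frac bw,\qquad cw,\qquad
\frac{\partial f}{f}+a+\frac{\partial w}{w}+m.
\end{equation}
They are regular at $P$ if $P\neq\infty$, and have at most a simple pole if
$P=\infty$. It follows that
\begin{equation*}
b\in\LL(N+[\infty])=k,\qquad c\in\LL([\infty]-N).
\end{equation*}
After multiplying $e_2$ by a constant we may assume that $b=1$.

If $N=[X]-[\infty]$, then $c=\kappa(x-x_X)$ with $\kappa\in k$. The function
\begin{equation*}
m_0=-\frac{y+y_X}{x-x_X}
\end{equation*}
lies in $\LL([X]+[\infty])$ and has the same polar part at $X$ as
$-\partial w/w$. By \eqref{eq:entries}, $m-m_0\in\LL([\infty])=k$.

If $N=-[\infty]$, then $m\in k$ and $c\in kx+k$; we put $m_0=0$. Replacing
$e_2$ by $e_2+te_1$, with $t\in k$, gives another decomposition of the same
form, in which $b=1$ and $c$ is replaced by $c-tm-t^2$. As $k$ is algebraically
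closed, we may assume that $c=\kappa x$.

In both cases $m=m_0+\lambda$ with $m_0\in K_0$ and $\lambda\in k$. The
operator $\nabla=\partial-a$ on $K^2$ satisfies
\begin{equation}\label{eq:normal}
\nabla e_1=e_2,\qquad \nabla e_2=ce_1+(m_0+\lambda)e_2.
\end{equation}

(2) {\it We have $\kappa\in\FF_p$}. Put $U_i=W_i(-D)$, so that
$U_j=\OO e_1\oplus\OO(N)e_2$. If $f$ generates $\OO(D)$ at $\infty$, then
\begin{equation*}
\nabla(f^{-1}v)=f^{-1}\Bigl(\partial v-\Bigl(\frac{\partial f}{f}+a\Bigr)v\Bigr).
\end{equation*}
By \eqref{eq:entries} and \eqref{eq:eigen}, there is $\mu\in k$ such that, for
$0<i<p$, the operator $\pi\nabla$ acts on $U_{i,\infty}/\pi U_{i,\infty}$ with
eigenvalues $\mu$ and $\mu+i$. The eigenline for $\mu+i$ is
$\pi U_{i-1,\infty}/\pi U_{i,\infty}$. For $i=j$, the matrix of $\pi\nabla$ in
the basis $e_1,\pi e_2$ is
\begin{equation*}
\begin{pmatrix}0&\kappa\\1&\epsilon\end{pmatrix},
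\qquad \epsilon=1+(\pi m_0)(\infty)\in\{0,1\}.
\end{equation*}
Its eigenvalues differ by $j$, so $\epsilon^2+4\kappa=j^2$. Thus
$\kappa\in\FF_p$ and $c\in K_0$.

(3) {\it We have $\lambda\in k_0$}. By the Leibniz rule and the relation
$\partial^p=h\partial$, the operator $(\partial-a)^p-h(\partial-a)$ on $K$ is
$K$-linear. Since $\nabla$ acts as $\partial-a$ on each standard coordinate of
$K^2$, the operator $\nabla^p-h\nabla$ is multiplication by an element of $K$.

We now compute this operator from \eqref{eq:normal}. With an indeterminate $T$
killed by $\partial$, define
\begin{equation*}
B_1(T)=\begin{pmatrix}0&c\\1&m_0+T\end{pmatrix},\qquad
B_{n+1}=\partial B_n+B_1B_n.
\end{equation*}
The matrix of $\nabla^p-h\nabla$ in the basis $e_1,e_2$ is $\Psi(\lambda)$,
where $\Psi=B_p-hB_1$. The entries of $\Psi$ are polynomials over $K_0$ of
degree at most $p$, and the coefficient of $T^p$ is the diagonal matrix with
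entries $0,1$. As $\Psi(\lambda)$ is scalar, $\lambda$ is a root of the monic
polynomial $\Psi_{22}-\Psi_{11}\in K_0[T]$ of degree $p$. By \eqref{eq:orbit},
$\lambda\in k_0$.

(4) {\it Return to $W_0$}. For $\tau\in\Gamma$ define
\begin{equation*}
\tilde\tau(f_1e_1+f_2e_2)=\tau(f_1)e_1+\tau(f_2)e_2.
\end{equation*}
By (2) and (3), $\tilde\tau$ commutes with $\nabla$. It preserves the lattice
$U_j$, because $N$ is defined over $k_0$.

Suppose that $\tilde\tau$ preserves $U_i$, where $0<i\leq j$. It induces a
semilinear bijection of the fibre at $\infty$ that commutes with $\pi\nabla$.
Hence $\{\tau\mu,\tau\mu+i\}=\{\mu,\mu+i\}$. Comparing sums gives
$\tau\mu=\mu$, since $p$ is odd. So $\tilde\tau$ preserves the eigenline for
$\mu+i$, and therefore the stalk $U_{i-1,\infty}$. Away from $\infty$ the
lattices $U_{i-1}$ and $U_i$ coincide. Thus $\tilde\tau$ preserves $U_{i-1}$.

By induction, $\tilde\tau$ preserves $U_0=L_1(-D)\oplus L_2(-D)$, so this
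bundle is isomorphic to its conjugate by $\tau$. A nonzero map between line
bundles of equal degree is an isomorphism. Hence $\tau$ permutes the
isomorphism classes of the two summands, and sends
$\sigma(L_1)-\sigma(L_2)$ to itself or to its negative. We conclude by
\eqref{eq:orbit}.
\end{proof}

\begin{Theorem}\label{th:refine}
The refinement of an admissible step consists of $p$ admissible steps of the
same type.
\end{Theorem}

\begin{proof}
Twisting by a multiple of $[\infty]$ does not affect admissibility. If
$V\supset V'$ is admissible, so is $V'\supset V(-[\infty])$. By
\eqref{eq:chain}, the refinement of the latter step is the chain
$W_{p-j}(-j[\infty])$, $0\leq j\leq p$. It is therefore enough to treat the
case $\deg V=0$. Lemma \ref{lem:second} then shows that $W_j$ is semistable for
even $j$ and for $j=p$.

{\it Type} II. Each $W_j$ is stable under $\Gal(k/\FF_q)$, being the only
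lattice of its degree between $W_0$ and $W_p$. Also
$\sigma(W_j)=p\,\sigma(V)\notin2E(\FF_q)$, since $p$ is odd. Suppose that $W_j$
has a line subbundle $L$ of degree greater than $-j/2$. It is unique, since the
direct sum of two such subbundles would have degree greater than $\deg W_j$.
Hence $L$ is Galois stable and $\sigma(L)\in E(\FF_q)$. Lemma
\ref{lem:second}(2) gives $\sigma(W_j)=2\sigma(L)$, a contradiction.

{\it Type} I. Let $S\notin E(k_0)$ be the difference of the points attached to
the two summands of $V$. Then $W_0$ is a sum of two line bundles of degree
zero with difference $pS$. If $pS$ were in $E(k_0)$, the conjugates of $S$
would differ from $S$ by points of $E[p](k)$. This group has at most $p$
elements, so \eqref{eq:orbit} would give $S\in E(k_0)$. Hence
\begin{equation}\label{eq:pS}
pS\notin E(k_0).
\end{equation}

If some $W_j$ were not semistable, Lemma \ref{lem:second} would allow us to
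apply Lemma \ref{lem:rational} with $N=-[\infty]$. This contradicts
\eqref{eq:pS}. So all the $W_j$ are semistable.

It remains to decompose $W_j$ for even $j$ with $0<j<p$. By Lemma
\ref{lem:sub} there is a line subbundle $L$ of degree $-j/2$, and
$\beta_L\neq0$ by Lemma \ref{lem:second}(1). Thus $\beta_L$ is a nonzero
section of a line bundle of degree one. If $X$ is its zero, then
\begin{equation*}
W_j/L\simeq L([X]-[\infty]).
\end{equation*}
Suppose that $X=\infty$. Then the fibre of $L$ at $\infty$ is stable under
$\pi\partial$. By \eqref{eq:eigen}, either $L\subset W_{j+1}$ or
$L([\infty])\subset W_{j-1}$. Both inclusions contradict semistability, because
\begin{equation*}
-\frac j2>-\frac{j+1}2\qquad\text{and}\qquad 1-\frac j2>-\frac{j-1}2.
\end{equation*}
So $X\neq\infty$. Then $H^1(E,\OO([\infty]-[X]))=0$, and $W_j=L\oplus L'$ with
$L'\simeq L([X]-[\infty])$. By Lemma \ref{lem:rational} and \eqref{eq:pS},
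$\sigma(L')-\sigma(L)=X\notin E(k_0)$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and
\ref{th:explicit}}\label{sec:proofs}

We keep the notation of \eqref{eq:alpha} and put $\Delta=[M]-[-M]$. The symbol
$\ord$ denotes the valuation of $k((\pi))$.

\begin{Theorem}\label{th:approx}
Assume {\rm (I)} or {\rm (II)}. Let $\rho\in K^*$ have divisor
$\Delta+D_+-D_-$, where $D_+$ and $D_-$ are effective. Then
\begin{equation*}
\ord(z-\rho)\leq2\deg D_-.
\end{equation*}
\end{Theorem}

\begin{proof}
Let $V_0=\OO\oplus\OO(-\Delta)$. For $n\geq0$, let $V_n\subset V_0$ be the
lattice defined by the condition $\ord(f_2-zf_1)\geq n$ on the elements
$(f_1,f_2)$ of the stalk at $\infty$. Then $\deg V_n=-n$ and
$V_0/V_n\simeq k[\pi]/(\pi^n)$. We claim that every $V_n$ is semistable.

The lattice $V_0$ is semistable. Its two summands are not isomorphic, so they
are its only line subbundles of degree zero. Neither is contained in $V_1$,
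because $z(\infty)=-1$. Hence the step $V_0\supset V_1$ is semistable. Under
(I) we have $R\notin E(k_0)$, and the step is admissible of type I.

Under (II), put $\Delta_0=[R]-[\infty]$. Multiply the second coordinate by the
function with divisor $\Delta_0-\Delta$ and leading term $-\pi^{-1}$ at
$\infty$. This carries $V_0$ to $\OO\oplus\OO(-\Delta_0)$, and $V_1$ to the
sublattice determined by the line through $(1,\pi^{-1})$ in the fibre at
$\infty$. The new step is admissible of type II. Note that a change of
coordinates in $GL_2(K)$ changes the refinement only by another such change,
obtained by raising the matrix entries to the $p$-th power.

In both cases we may apply Theorem \ref{th:refine} $r$ times. We obtain a
chain of $p^r+1$ semistable lattices, from the $r$-fold Frobenius pull-back of
$V_0$ to that of $V_1$. The first is $\OO\oplus\OO(-p^r\Delta)$, and the last
is defined in it by
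\begin{equation*}
\ord(f_2-z^{p^r}f_1)\geq p^r.
\end{equation*}
Choose $r$ with $p^r\equiv1\pmod d$. Then $G=z^{p^r-1}$ belongs to $K$ and has
divisor $(p^r-1)\Delta$. Dividing the second coordinate by $G$ carries the two
ends of the chain to $V_0$ and $V_{p^r}$. The only lattices between these two
are the $V_n$ with $0\leq n\leq p^r$. Since $r$ can be arbitrarily large, the
claim follows.

Now $\OO(-D_-)\cdot(1,\rho)$ is a subsheaf of $V_0$ of degree $-\deg D_-$. If
$\ord(z-\rho)\geq n\geq0$, it is contained in $V_n$. Semistability gives
$-\deg D_-\leq-n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Denote by a bar the involution $(x,y)\mapsto(x,-y)$. It acts on $\FF((\pi))$ by
$\bar\pi=-\pi$, with fixed field $\FF((1/x))$. We have $g\bar g=1$, and hence
$z\bar z=1$. The function
\begin{equation*}
u=\frac{y-y_M}{x-x_M}
\end{equation*}
has simple poles at $-M$ and $\infty$, and no other pole. Writing
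$\alpha=\alpha_M$, we can restate \eqref{eq:alpha} as
\begin{equation}\label{eq:mobius}
\alpha=\frac{z\bar u-u}{1-z},\qquad\text{that is,}\qquad
z=\frac{\alpha+u}{\alpha+\bar u}.
\end{equation}
The first formula shows that $\bar\alpha=\alpha$ and $\ord\alpha\geq-1$.
Therefore $\alpha\in\FF[[1/x]]$.

The divisor class of $\Delta$ has order $d$. So $g$ is not an $e$-th power in
$K$ for any prime $e$ dividing $d$, and Kummer theory gives $[K(z):K]=d$.
Since $z^d\in\FF(E)$, it follows from \eqref{eq:mobius} that the field
$\FF(x,y,\alpha)=\FF(E)(z)$ has degree $2d$ over $\FF(x)$. It is a quadratic
extension of $\FF(x,\alpha)$, because $y\notin\FF((1/x))$. Thus $\alpha$ has
degree $d$ over $\FF(x)$.

Assume (I) or (II), and let $Q\in\FF[x]$ have degree $n$. To prove
\eqref{eq:bad} we may suppose that $P$ is the polynomial part of $Q\alpha$, so
that $\deg P\leq n$. The function $\xi=P+Qu$ has a pole of order exactly $2n+1$
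at $\infty$, and
\begin{equation*}
\dv\xi=Z-[-M]-(2n+1)[\infty],
\end{equation*}
where $Z$ is effective of degree $2n+2$. Hence $\rho=\xi/\bar\xi$ has divisor
$\Delta+Z-\bar Z$. By Theorem \ref{th:approx},
\begin{equation*}
\ord(z-\rho)\leq4n+4.
\end{equation*}
On the other hand, \eqref{eq:mobius} gives
\begin{equation*}
z-\rho=\frac{(u-\bar u)(P-Q\alpha)}{(\alpha+\bar u)\,\bar\xi}.
\end{equation*}
Both $u-\bar u$ and $\alpha+\bar u$ have order $-1$. If
$\deg(Q\alpha-P)=-v$, we obtain
\begin{equation*}
2v+2n+1\leq4n+4.
\end{equation*}
As $v$ is an integer, $v\leq n+1$. This is \eqref{eq:bad}, and Lemma
\ref{lem:hankel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n$ be prime to $p$. By a theorem of Igusa \cite{Igusa}, for an elliptic
curve over $k(t)$ with $j$-invariant $t$, the image of the Galois action on the
$n$-torsion is $SL_2(\ZZ/n\ZZ)$. Take such a curve over $\FF_p(t)$. When
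$q\equiv1\pmod n$, the Weil pairing shows that the image over $\FF_q(t)$ is the
same group. The Chebotarev density theorem for function fields
\cite[Chapter 6]{FJ} therefore has the following consequence. For every
$\gamma\in SL_2(\ZZ/n\ZZ)$ and every sufficiently large power $q$ of $p$ with
$q\equiv1\pmod n$, there are an elliptic curve $E$ over $\FF_q$ and a basis
$M',M$ of $E[n]$ in which the $q$-power Frobenius $\phi$ has matrix~$\gamma$.

We take $n=2d$, so that $R=2M$ has order $d$.

(1) Suppose that $d$ has a prime factor $\ell>p$. Choose $\gamma$ so that
\begin{equation*}
\phi M'=M',\qquad \phi M=M+M'.
\end{equation*}
The orbit of $R$ under $\phi$ has $d$ elements. Hence $[\FF_q(R):\FF_q]=d$, and
(I) holds.

(2) Suppose that $d$ is even. Choose $\gamma$ so that
\begin{equation*}
\phi M'=M',\qquad \phi M=M+dM'.
\end{equation*}
Then $\phi$ fixes $R$ and every point of $E[2]$, but does not fix $M$. So it
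fixes none of the points of $M+E[2]$, which are the four halves of $R$. Hence
(II) holds.

In either case, Theorem \ref{th:explicit} shows that $\alpha_M$ has the
required properties.
\end{proof}

\end{document}
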